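\documentclass[journal,10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Worst-Case Information Leakage\\ for a Fixed Gain Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$g$-capacity} of a channel is its largest multiplicative leakage, over all priors, to an adversary with one fixed gain function. Its computation was left open by Alvim \emph{et al.} in 2014. We determine how accurately it can be computed. For every non-negative gain function with $m$ actions, the $g$-capacity equals the logarithm of the value of an explicit linear program, up to $\log\log m-\log\log\log m+o(1)$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time method improves this accuracy by more than an additive constant, even for deterministic channels and $0$-$1$ gains. The linear program yields nearly optimal privacy mechanisms. It also yields a single-letter formula for the worst-case leakage rate of a memoryless channel to an adversary who guesses within a distortion level. We then settle the other two standard models. With signed gains the best accuracy is essentially $\log|\Y|$, where $\Y$ is the output alphabet, and with losses it is NP-hard even to decide whether the capacity is finite. Finally, we treat two open cases in which the adversary guesses a randomized function of the secret. Maximal $g$-leakage is NP-hard to compute for $g(t)=1+t$, whereas maximal guesswork leakage has an exact expression for every finite source.
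\end{abstract}

\section{Introduction}
Suppose that a system releases $Y$ in place of a secret $X$. Its designer often knows what an attacker would profit from, but rarely knows what the attacker already believes. How large can the leak be? The framework of Alvim \emph{et al.}~\cite{Alvim12} makes this question precise. The attacker chooses an action $a$ and receives a gain $G(x,a)$ if the secret is $x$. Leakage is the logarithm of the factor by which observing $Y$ raises her optimal expected gain, and its supremum over all priors is the \emph{$g$-capacity} of the channel.

If one also maximizes over all non-negative gain functions, the result is maximal leakage, which has a closed form~\cite{Braun09,Alvim12,Issa20}. That answer discards the designer's knowledge of the attacker, and it can be far too pessimistic. For a \emph{fixed} gain function, computing the capacity was left open in \cite[Section~VI-A]{Alvim14}. Kurri, Sankar, and Kosut~\cite{KSK} point to this problem as the background for their \emph{maximal $g$-leakage}, which they evaluate for particular families of gains.

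We resolve the problem. Table~\ref{tab} summarizes the answer. The main case is its first row, where a linear program and a hardness theorem agree up to an additive constant.

\begin{table}[h]
\centering
\caption{Shortest interval for the capacity that can be computed in polynomial time, assuming $\mathrm{P}\neq\mathrm{NP}$. Here $m$ is the number of actions.}
\label{tab}
\begin{tabular}{ll}
\hline
Adversary & Length of the interval\\
\hline
Non-negative gains & $\log\log m-\log\log\log m\pm O(1)$\\
Signed gains & between $(1-\epsilon)\log|\Y|$ and $\log|\Y|$\\
Losses & no finite length\\
\hline
\end{tabular}
\end{table}

\subsection{Related Work}
Multiplicative leakage goes back to Smith~\cite{Smith09}. Braun \emph{et al.}~\cite{Braun09} maximized it over priors for the identity gain. The ``Miracle'' theorem of \cite{Alvim12} shows that their expression bounds the capacity of every non-negative gain function. Alvim \emph{et al.}~\cite{Alvim14} proved that the \emph{additive} capacity problem for a fixed gain is NP-complete. The monograph \cite{QIFbook} develops the theory for signed gains and for losses, and Zarrabian and Sadeghi~\cite{ZS} extend it to generalized means. Hardness is also known for the leakage of programs~\cite{YT} and for the privacy funnel~\cite{BV}. We know of no earlier hardness result for the multiplicative $g$-capacity of an explicitly given channel.

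Issa \emph{et al.}~\cite{Issa20} let the adversary guess any randomized function of $X$. This model leads to maximal $\alpha$-leakage~\cite{Liao19} and to maximal $g$-leakage~\cite{KSK}. For $g(t)=1+t$, the latter is known only for binary $X$ and $Y$. Kurri, Managoli, and Prabhakaran~\cite{KMP} replaced the gain by the expected number of guesses~\cite{Arikan}. They evaluated the resulting leakage for the binary erasure source and left general sources open. Guessing within a distortion level, for a memoryless prior, was studied by Issa and Wagner~\cite{IW}.

Several of our tools are borrowed. Our linear program extends the meta-converse for channel coding~\cite{PPV,Matthews}. We round it by combining the random coding analysis of Barman and Fawzi~\cite{BF} with a congestion estimate of the type used by Raghavan and Thompson~\cite{RT}. The main reduction starts from the conflict graph of a probabilistically checkable proof (PCP)~\cite{FGLSS}. It uses cliques as packing constraints, an idea of Chekuri and Khanna~\cite{CK}; see Sandeep~\cite{Sandeep} for nearly optimal hardness of related scheduling problems. Two-point sampling~\cite{CG} keeps the number of cliques polynomial.

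\subsection{Main Contributions}
\begin{itemize}
\item We characterize the $g$-capacity of every channel and every non-negative gain function by a linear program, up to about $\log\log m$ (Theorem~\ref{thm:lp}). We prove that this accuracy is optimal, up to an additive constant, among all polynomial-time methods unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}).
\item We deduce an algorithm for mechanism design (Corollary~\ref{cor:design}). We also show that a single number summarizes a gain function when the secret may be arbitrarily correlated with the channel input (Corollary~\ref{cor:dalenius}).
\item We obtain the exact worst-case leakage rate of a memoryless channel for guessing within a distortion level (Theorem~\ref{thm:rate}).
\item We determine the approximability of the capacity for signed gains and for losses (Theorems~\ref{thm:signed} and~\ref{thm:loss}).
\item We show that the formula of \cite{KSK} for $g(t)=1+t$ has no efficiently computable extension to general alphabets unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:shift}). We solve the open problem of \cite{KMP}, for every positive moment of the number of guesses (Theorem~\ref{thm:guess}).
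\end{itemize}

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes the definitions. Non-negative gains are treated in Section~\ref{sec:main}, signed gains and losses in Section~\ref{sec:signed}, and randomized functions of the secret in Section~\ref{sec:random}. All proofs are collected in the appendices.

\section{Preliminaries}\label{sec:prelim}
\emph{Notation.} Alphabets are finite and logarithms are natural. We write $[n]=\{1,\dots,n\}$ and $t^+=\max\{t,0\}$. A channel from $\X$ to $\Y$ is denoted by $W(y|x)$. A gain function is a matrix $G:\X\times\A\to\mathbb{R}$, where $\A$ is a set of $m\ge2$ actions. We reserve $g$ for the scalar gains of \cite{KSK}.

For a vector $\mu\ge0$ on $\X$, the prior and posterior vulnerabilities are
\begin{align}
V(\mu)&=\max_{a}\sum_x\mu(x)G(x,a),\\
V(\mu,W)&=\sum_y\max_{a}\sum_x\mu(x)W(y|x)G(x,a).
\end{align}
As in \cite{QIFbook}, we require $V(\mu)\ge0$ for all $\mu\ge 0$. We exclude the trivial case $V\equiv0$.

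\begin{definition}[$g$-capacity~\cite{Alvim12}]
The $g$-capacity of $W$ for the gain function $G$ is
\begin{equation}
\ML_G(W)=\log\sup\{V(\mu,W):\mu\ge0,\ V(\mu)\le1\}.
\end{equation}
\end{definition}
Both vulnerabilities are homogeneous in $\mu$. Hence this is the usual supremum of $\log\frac{V(P_X,W)}{V(P_X)}$ over priors, with $0/0$ omitted. The Miracle theorem states that for $G\ge0$,
\begin{equation}\label{eq:miracle}
\ML_G(W)\le\log\sum_y\max_xW(y|x),
\end{equation}
where the right side is the maximal leakage for a prior of full support.

In computational statements, the input consists of the matrices $G$ and $W$, with rational entries. An algorithm \emph{locates} a quantity \emph{within} $\ell$ if it outputs an interval of length at most $\ell$ that contains the quantity.

\section{$g$-Capacity for Non-Negative Gain Functions}\label{sec:main}
In this section $G\ge0$. Let $G^*(x)=\max_aG(x,a)$ be the gain of an adversary who knows that the secret is $x$.

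\begin{definition}[Covering bound]
Let $\Lambda(G,W)$ be the minimum of
\begin{equation}\label{eq:obj}
\sum_yq(y)+\sum_az(a)
\end{equation}
over all $q:\Y\to[0,\infty)$ and $z:\A\to[0,\infty)$ such that, for every $x$,
\begin{equation}\label{eq:cover}
G^*(x)\sum_y\big(W(y|x)-q(y)\big)^+\le\sum_az(a)G(x,a).
\end{equation}
\end{definition}
One auxiliary variable for each pair $(x,y)$ turns this into a linear program of polynomial size.

\begin{theorem}[Characterization of $g$-capacity]\label{thm:lp}
For every channel $W$ and every non-negative gain function $G$ with $m$ actions,
\begin{equation}\label{eq:main}
\log\frac{\Lambda(G,W)}{\kappa(m)}\le\ML_G(W)\le\log\Lambda(G,W),
\end{equation}
where
\begin{equation}\label{eq:kappa}
\kappa(m)=\inf_{\lambda,\theta>0}\frac{\log m+\lambda(e^\theta-1)}{\theta(1-e^{-\lambda})}\le(1+o(1))\frac{\log m}{\log\log m}.
\end{equation}
\end{theorem}

The gap does not depend on the sizes of $\X$ and $\Y$, or on the range of the gains. For $m=2^{256}$, the choice $\lambda=\theta=3$ shows that it is below $6.4$ bits. The theorem is proved in Appendix~\ref{app:lp}, where the prior that nearly attains the bound is built as a random code.

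\begin{remark}
Setting $z=0$ in \eqref{eq:cover} gives the Miracle bound \eqref{eq:miracle}. Setting $q=0$ gives the fractional covering number
\begin{equation}\label{eq:tau}
\tau(G)=\min\Big\{\sum_az(a):z\ge0,\ \sum_az(a)G(\cdot,a)\ge G^*\Big\}.
\end{equation}
So there are two evident reasons for a channel to be safe: its rows lie under a common measure of small mass, or a few blind actions already cover the secrets. Theorem~\ref{thm:lp} says that, up to $\kappa(m)$, every safe channel is safe by a combination of these two reasons.
\end{remark}

\begin{example}[The combination is needed]
Let $n$ secrets be disclosed exactly, and let one action earn gain $1$ on all of them. Let $n$ further secrets produce one common output, and let each earn gain $1$ under its own action. All other gains are $0$. Maximal leakage and $\log\tau(G)$ both equal $\log(n+1)$, whereas $\Lambda(G,W)\le2$.
\end{example}

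\begin{example}[The gap is attained]\label{ex:gap}
Let $\X=[L]\times[L]$, and let $W$ reveal the first coordinate. An action is a map $a:[L]\to[L]$, and $G((i,b),a)=\one\{a(i)=b\}$. Then $V(\mu)=V(\mu,W)=\sum_i\max_b\mu(i,b)$, so the capacity is $0$. For any feasible $(q,z)$, summing \eqref{eq:cover} over all $(i,b)$ and dividing by $L$ gives $\sum_i(1-q(i))^+\le\sum_az(a)$. Hence $\Lambda\ge L$. Since $m=L^L$, we have $L=(1+o(1))\log m/\log\log m$. Thus \eqref{eq:kappa} is sharp, including its leading constant.
\end{example}

Example~\ref{ex:gap} concerns one particular relaxation. The next theorem shows that every efficient method has essentially the same gap.

\begin{theorem}[Optimality]\label{thm:hard}
There is a constant $c$ with the following property. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm locates $\ML_G(W)$ within
\begin{equation}
\log\log m-\log\log\log m-c
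\end{equation}
on all instances with sufficiently large $m$. This holds even if $W$ is deterministic and $G$ takes values in $\{0,1\}$.
\end{theorem}

In particular, it is NP-hard to estimate $g$-capacity to within any fixed number of bits. Appendix~\ref{app:hard} contains the reduction.

\subsection{Mechanism Design and Correlated Secrets}
\begin{corollary}[Design against a known adversary]\label{cor:design}
Let $\mathcal{W}$ be a non-empty set of channels described by linear constraints, such as bounds on distortion. One linear program of polynomial size returns $W^*\in\mathcal{W}$ with
\begin{equation}
\ML_G(W^*)\le\inf_{W\in\mathcal{W}}\ML_G(W)+\log\kappa(m).
\end{equation}
\end{corollary}

As in \cite{Issa20,KSK}, the adversary may care about a variable $U$ other than the channel input. Let $G$ now be defined on $\mathcal{U}\times\A$. Let $\mathcal{L}_G(W)$ be the supremum of the leakage about $U$ over all $P_{UX}$, where $U-X-Y$ is a Markov chain and $P_{Y|X}=W$.

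\begin{corollary}[One parameter per adversary]\label{cor:dalenius}
We have $\log\Lambda'-\log\kappa(m)\le\mathcal{L}_G(W)\le\log\Lambda'$, where
\begin{equation*}
\Lambda'=\min_{q\ge0}\Big[\sum_yq(y)+\tau(G)\max_x\sum_y\big(W(y|x)-q(y)\big)^+\Big].
\end{equation*}
\end{corollary}

The gain function enters $\Lambda'$ only through $\tau(G)$. Up to $\kappa(m)$, every adversary therefore behaves like a decoder for a channel code with $\tau(G)$ messages (compare \cite{Matthews,BF}). Maximal leakage is the limit $\tau(G)\to\infty$. Both corollaries are derived in Appendix~\ref{app:cor}.

\subsection{Leakage Rate for Approximate Guessing}
For databases of $n$ records, $m$ is typically exponential in $n$. The gap in \eqref{eq:main} is then $O(\log n)$, so Theorem~\ref{thm:lp} determines leakage rates exactly.

Let $d:\X\times\A\to[0,\infty)$ satisfy $\min_ad(x,a)=0$ for every $x$. For $\Delta\ge0$, put
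\begin{equation}
G_n(x^n,a^n)=\one\Big\{\sum_{i=1}^nd(x_i,a_i)\le n\Delta\Big\}.
\end{equation}
Let $R(P,\Delta)$ be the rate-distortion function of $P$. Let $I(P,\tilde W)$ be the mutual information across a channel $\tilde W$ with input $P$, and let $D(\tilde W\|W|P)$ be the conditional relative entropy.

\begin{theorem}[Worst-case leakage rate]\label{thm:rate}
For the memoryless channel $W^n$,
\begin{multline}\label{eq:rate}
\lim_{n\to\infty}\frac1n\ML_{G_n}(W^n)\\
=\max_{P,\tilde W}\Big[\min\{R(P,\Delta),I(P,\tilde W)\}-D(\tilde W\|W|P)\Big].
\end{multline}
\end{theorem}

The left side allows every prior on $\X^n$, with arbitrary dependence among the records. For fixed $P$, the right side is $R(P,\Delta)$ minus the constant-composition correct-decoding exponent~\cite{DK} at that rate. See Appendix~\ref{app:rate} for the proof.

\begin{example}[Randomized response]
Let $W$ be binary symmetric with crossover probability $p\in(0,1/2)$, and let $d$ be the Hamming distortion. Write $h_b$ and $d_b$ for the binary entropy and divergence, and let $\Delta\le1/2$. If $(P,\tilde W)$ has error probability $t$, then
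\begin{align*}
R-D&\le\log2-h_b(\Delta)-d_b(t\|p),\\
I-D&\le\log2+t\log p+(1-t)\log(1-p).
\end{align*}
Both are equalities for uniform $P$ and symmetric $\tilde W$. Maximizing the smaller bound over $t$ gives the rate
\begin{equation*}
\begin{cases}
\log2+\Delta\log p+(1-\Delta)\log(1-p),&\Delta\le p,\\
\log2-h_b(\Delta),&\Delta\ge p.
\end{cases}
\end{equation*}
As $\Delta$ grows from $0$ to $p$, the rate falls linearly from maximal leakage to Shannon capacity.
\end{example}

\section{Signed Gain Functions and Loss Functions}\label{sec:signed}
Negative gains model an adversary who is penalized for a wrong action. They make the capacity much harder to estimate.

\begin{theorem}[Signed gains]\label{thm:signed}
For gain functions of arbitrary sign, a polynomial-time algorithm decides whether $\ML_G(W)$ is finite and, if it is, locates it within $\log|\Y|$. For every $\epsilon>0$, locating it within $(1-\epsilon)\log|\Y|$ is NP-hard.
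\end{theorem}

For a loss function $L:\X\times\A\to[0,\infty)$, define $J(\mu)$ and $J(\mu,W)$ as we defined $V(\mu)$ and $V(\mu,W)$, with $L$ in place of $G$ and minima in place of maxima. The capacity is the logarithm of the largest factor by which the observation reduces the expected loss:
\begin{equation}
\ML^{\rm loss}_L(W)=-\log\inf\{J(\mu,W):\mu\ge0,\ J(\mu)\ge1\}.
\end{equation}

\begin{theorem}[Losses]\label{thm:loss}
For losses with values in $\{0,1\}$, it is NP-hard to distinguish $\ML^{\rm loss}_L(W)=\infty$ from $\ML^{\rm loss}_L(W)\le\log(3|\Y|)$.
\end{theorem}

The infinite value is not essential. If $2^{-b}$ is added to every loss in our reduction, the capacity is finite, and the two cases remain $b\log2-O(\log|\Y|)$ apart. Appendix~\ref{app:signed} proves both theorems.

\section{Guessing a Randomized Function of the Secret}\label{sec:random}
We now fix $P_{XY}$, with $P_X$ of full support and $W=P_{Y|X}$. Suprema are over all finite-valued $U$ such that $U-X-Y$. The set of actions grows with the alphabet of $U$, so these measures need their own analysis.

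Maximal $g$-leakage~\cite{KSK} applies a function $g$ to the probability of a correct guess. For $g(t)=1+t$ it equals
\begin{equation}\label{eq:shift}
\mathcal{L}^{\max}_g(X\to Y)=\sup_U\log\frac{1+\sum_y\max_uP_{UY}(u,y)}{1+\max_uP_U(u)}.
\end{equation}
A closed form for binary $X$ and $Y$ is given in \cite[Theorem~2]{KSK}.

\begin{theorem}[Hardness of maximal $g$-leakage]\label{thm:shift}
Let $g(t)=1+t$. Given $P_{XY}$ and a rational $T$, it is NP-hard to decide whether $\mathcal{L}^{\max}_g(X\to Y)\ge\log T$, even if $X$ is uniform.
\end{theorem}

In contrast, the number of guesses leads to an exact formula, although it is a loss. Let $\sigma$ range over the bijections from $\mathcal{U}$ to $[|\mathcal{U}|]$, that is, over guessing orders. For $\rho>0$, define
\begin{equation}
\mathcal{L}^{\rm gw}_\rho(X\to Y)=\sup_U\log\frac{\min_\sigma\E[\sigma(U)^\rho]}{\min_{(\sigma_y)}\E[\sigma_Y(U)^\rho]}.
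\end{equation}
The case $\rho=1$ is the maximal guesswork leakage of \cite{KMP}.

\begin{theorem}[Maximal guesswork leakage]\label{thm:guess}
For every $P_{XY}$ and $\rho>0$,
\begin{equation}
\mathcal{L}^{\rm gw}_\rho(X\to Y)=-\log\min_PF_\rho(P),
\end{equation}
where $P$ ranges over the distributions on $\X$ and $F_\rho$ is the convex function
\begin{equation}
F_\rho(P)=\sum_y\int_0^1P\big(\{x:W(y|x)>t\}\big)^{1+\rho}\,dt.
\end{equation}
In particular, if $\mathrm{TV}(x,x')$ is the total variation distance between $W(\cdot|x)$ and $W(\cdot|x')$, then
\begin{equation}\label{eq:tv}
\mathcal{L}^{\rm gw}_1=-\log\Big(1-\max_P\sum_{x,x'}P(x)P(x')\mathrm{TV}(x,x')\Big).
\end{equation}
\end{theorem}

For any binary $X$, \eqref{eq:tv} equals $\log\frac{2}{2-\mathrm{TV}(0,1)}$. For an erasure channel with erasure probability $p$, this is $\log\frac2{1+p}$, the value found in \cite{KMP}. The proofs for this section appear in Appendix~\ref{app:random}.

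\section{Conclusion}
The worst-case leakage to a fixed adversary with non-negative gains is described by one covering program, up to a doubly logarithmic term that no efficient method can remove unless $\mathrm{P}=\mathrm{NP}$. This term is small enough to give exact leakage rates and nearly optimal mechanisms. Signed gains and general losses admit no comparable description, although structured losses such as guesswork can still be solved exactly.

Two limitations remain. We have not optimized the constant in Theorem~\ref{thm:hard}, and we do not know whether it can be replaced by $o(1)$. Also, the lower bound in Theorem~\ref{thm:lp} requires a finite set of actions, so it does not by itself give a formula for the scalar gains of \cite{KSK}.

\appendices
\section{Proofs for Section~\ref{sec:main}}
\subsection{Proof of Theorem~\ref{thm:lp}}\label{app:lp}
Inputs with $G^*(x)=0$ affect neither side of \eqref{eq:main}, so we delete them. Replacing $G(x,a)$ by $G(x,a)/G^*(x)$ and $\mu(x)$ by $G^*(x)\mu(x)$ preserves both vulnerabilities and the constraint \eqref{eq:cover}. We may therefore assume that $G^*\equiv1$.

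\emph{Upper bound.} Let $(q,z)$ be feasible, and let $a_y$ be an optimal action after observing $y$. Since $W\le q+(W-q)^+$ and $0\le G\le1$,
\begin{align*}
V(\mu,W)&\le\sum_yq(y)\sum_x\mu(x)G(x,a_y)\\
&\quad+\sum_x\mu(x)\sum_y\big(W(y|x)-q(y)\big)^+\\
&\le V(\mu)\sum_yq(y)+\sum_az(a)\sum_x\mu(x)G(x,a).
\end{align*}
The last line is at most $V(\mu)$ times \eqref{eq:obj}.

\emph{Lower bound.} Write \eqref{eq:cover} with variables $s(x,y)\ge0$ as
\begin{equation}\label{eq:lin}
\begin{aligned}
s(x,y)+q(y)&\ge W(y|x),\\
\textstyle\sum_az(a)G(x,a)&\ge\textstyle\sum_ys(x,y).
\end{aligned}
\end{equation}
By linear programming duality,
\begin{equation}\label{eq:dual}
\Lambda=\max\sum_{x,y}W(y|x)r(x,y),
\end{equation}
where the maximum is over $(r,\mu)$ such that, for all $x$ and $y$,
\begin{equation}\label{eq:dualc}
0\le r(x,y)\le\mu(x),\quad\sum_{x'}r(x',y)\le1,\quad V(\mu)\le1.
\end{equation}
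Fix an optimal pair and $\lambda,\theta>0$. Let $Z(x)$, $x\in\X$, be independent Poisson variables with means $\lambda\mu(x)$. We use the random vector $Z$ as an unnormalized prior.

After seeing $y$, the adversary can choose the best action for any single input. Hence
\begin{equation*}
V(Z,W)\ge\sum_y\max_x\one\{Z(x)\ge1\}W(y|x).
\end{equation*}
Let $S_{y,t}=\{x:W(y|x)>t\}$ and $r_{y,t}=\sum_{x\in S_{y,t}}r(x,y)$. By \eqref{eq:dualc}, $r_{y,t}\le\min\{1,\mu(S_{y,t})\}$. The concavity of $v\mapsto1-e^{-\lambda v}$ on $[0,1]$ gives
\begin{align}
\E V(Z,W)&\ge\sum_y\int_0^1\big(1-e^{-\lambda\mu(S_{y,t})}\big)\,dt\nonumber\\
&\ge(1-e^{-\lambda})\sum_y\int_0^1r_{y,t}\,dt=(1-e^{-\lambda})\Lambda.\label{eq:post}
\end{align}
For the prior vulnerability, use Jensen's inequality and $e^{\theta v}-1\le v(e^\theta-1)$ for $v\in[0,1]$:
\begin{align}
e^{\theta\E V(Z)}&\le\sum_a\E\, e^{\theta\sum_xZ(x)G(x,a)}\nonumber\\
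&=\sum_a\exp\Big(\lambda\sum_x\mu(x)\big(e^{\theta G(x,a)}-1\big)\Big)\nonumber\\
&\le m\exp\big(\lambda(e^\theta-1)\big).\label{eq:prior}
\end{align}
Every realization satisfies $V(Z,W)\le e^{\ML_G(W)}V(Z)$. Taking expectations and using \eqref{eq:post} and \eqref{eq:prior}, we get
\begin{equation*}
(1-e^{-\lambda})\Lambda\le e^{\ML_G(W)}\,\frac{\log m+\lambda(e^\theta-1)}{\theta}.
\end{equation*}
This proves \eqref{eq:main}. The estimate in \eqref{eq:kappa} follows by choosing $\lambda=\log\log m$ and $e^\theta=\log m/(\log\log m)^2$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:hard}}\label{app:hard}
We use the following low-error PCP theorem~\cite{RS,AS,DFKRS}. See \cite[Section~1]{DHK} for a discussion of this range of parameters.

\begin{lemma}[Low-error PCP]\label{lem:pcp}
There are constants $h$ and $C_0$ such that the following holds for every efficiently computable $\delta=\delta(n)\in[2^{-\sqrt{\log n}},1/2]$. A Boolean formula of size $n$ can be transformed in polynomial time into a list of $N$ constraints, each on at most $h$ variables over an alphabet $\Sigma$ with $|\Sigma|\le\delta^{-C_0}$. If the formula is satisfiable, some assignment satisfies all the constraints. Otherwise, every assignment satisfies at most $\delta N$ of them.
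\end{lemma}

We also need a standard sampling fact~\cite{CG}.

\begin{lemma}\label{lem:blocks}
Let $I$ be a non-empty finite set, let $\beta\in(0,1)$, and suppose that $K$ and $\ell=3K/\beta$ are positive integers. In time polynomial in $|I|$ one can construct at most $4|I|^2$ subsets of $I$, called blocks, each of size at most $\ell$, with the following property. For any $K$ subsets of $I$, each of size at least $\beta|I|$, some block meets all of them.
\end{lemma}
\begin{proof}
If $|I|\le\ell$, take the single block $I$. Otherwise embed $I$ in $\mathbb{F}_p$ for a prime $p\in[|I|,2|I|]$. Take the blocks $I\cap\{s+tj:j\in[\ell]\}$ for $s,t\in\mathbb{F}_p$. For uniform $(s,t)$, the $\ell$ points are uniform and pairwise independent. By Chebyshev's inequality, they miss a given set of density at least $\beta/2$ with probability at most $2/(\ell\beta)$. They therefore miss one of $K$ such sets with probability at most $2/3$.
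\end{proof}

\emph{Construction.} For large $n$, put
\begin{equation*}
K=\Big\lfloor\frac{\log n}{\log\log n}\Big\rfloor,\quad\delta=K^{-h-1},\quad\beta=\frac1{2hK^2},
\end{equation*}
and apply Lemma~\ref{lem:pcp}. Let $B_i$ be the set of local assignments that satisfy constraint $i$. We may assume that each $B_i$ is non-empty, since otherwise the formula is evidently unsatisfiable. Define
\begin{equation*}
\X=\{(i,b):i\in[N],\ b\in B_i\},
\end{equation*}
and let $W$ map $(i,b)$ to $i$.

For each variable $v$ that occurs, let $I_v$ be the set of constraints containing $v$. Choose blocks in $I_v$ by Lemma~\ref{lem:blocks}, with $\ell=6hK^3$. Call $\{(i_1,b_1),\dots,(i_K,b_K)\}\subseteq\X$ a \emph{conflict set} if there is a variable $v$ such that
\begin{itemize}
\item $i_1,\dots,i_K$ are distinct and lie in one block of $I_v$, and
\item the values $b_1(v),\dots,b_K(v)$ are pairwise distinct.
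\end{itemize}
The actions are the conflict sets and the singletons of $\X$, and $G(x,a)=\one\{x\in a\}$.

Since $\sum_v|I_v|\le hN$, the number of actions is at most
\begin{equation*}
N|\Sigma|^h+4h^2N^2(\ell|\Sigma|^h)^K=n^{O(1)}K^{O(K)}.
\end{equation*}
This is polynomial in $n$ because $K\log K\le\log n$, and the actions can be listed in polynomial time. By repeating actions we arrange that $m=n^C$ for a constant $C\ge1$.

No action contains two inputs with the same first coordinate, and all singletons are actions. Therefore
\begin{equation}\label{eq:posthard}
V(\mu,W)=\sum_i\max_{b\in B_i}\mu(i,b).
\end{equation}

\emph{Satisfiable case.} Fix a satisfying assignment, and let $\mu$ be the indicator of its $N$ local restrictions. These agree on every variable, so each action contains at most one of them. Thus $V(\mu)=1$ and $V(\mu,W)=N$, which gives $\ML_G(W)\ge\log N$.

\emph{Unsatisfiable case.} Let $V(\mu)\le1$, and let $b_i$ attain the $i$th maximum in \eqref{eq:posthard}. Starting from $\{(i,b_i):i\in[N]\}$, remove conflict sets one at a time until the remainder contains none. At most $N/K$ sets are removed, and each has $\mu$-mass at most $1$. Let $I'$ index the remaining inputs, each of which also has mass at most $1$. Then
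\begin{equation}\label{eq:rem}
V(\mu,W)\le N/K+|I'|.
\end{equation}

To bound $|I'|$, fix $v$ and partition $I'\cap I_v$ into classes according to the value $b_i(v)$. Call a class, and its value, \emph{heavy} if the class has at least $\beta|I_v|$ members. Call it \emph{light} otherwise.

There are fewer than $K$ heavy classes. Otherwise some block would meet $K$ of them, and the remainder would contain a conflict set.

The light classes have fewer than $2K\beta|I_v|$ members in total. Otherwise we could greedily form $K$ disjoint unions of light classes, each of size in $[\beta|I_v|,2\beta|I_v|)$. Different unions use different values of $v$, so a block meeting all of them would again give a conflict set.

Summing over $v$, at most $2K\beta hN=N/K$ indices $i\in I'$ are such that $b_i$ uses a light value. Now assign to each variable, independently, a uniformly random heavy value, or an arbitrary value if it has none. Each of the other constraints in $I'$ is satisfied with probability at least $K^{-h}$. By Lemma~\ref{lem:pcp}, there are at most $K^h\delta N=N/K$ of them. Hence $|I'|\le2N/K$, and \eqref{eq:rem} gives $\ML_G(W)\le\log(3N/K)$.

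The two cases differ by at least $\log(K/3)$. Since $m=n^C$, we have $\log m/\log\log m\le2CK$. The theorem follows with any $c>\log(6C)$.\hfill$\square$

\subsection{Proofs of Corollaries~\ref{cor:design} and~\ref{cor:dalenius}}\label{app:cor}
The constraints \eqref{eq:lin} are jointly linear in $(W,q,z,s)$. So one linear program finds a minimizer $W^*$ of $\Lambda(G,W)$ over $\mathcal{W}$. For every $W\in\mathcal{W}$, Theorem~\ref{thm:lp} gives
\begin{align*}
\ML_G(W^*)&\le\log\Lambda(G,W^*)\le\log\Lambda(G,W)\\
&\le\ML_G(W)+\log\kappa(m).
\end{align*}

For Corollary~\ref{cor:dalenius}, observe that $\mathcal{L}_G(W)$ is the $g$-capacity for the secret $(u,x)$, the gain $G(u,a)$, and the channel $W(y|x)$. The constraints \eqref{eq:cover} become
\begin{equation*}
G^*(u)\max_x\sum_y\big(W(y|x)-q(y)\big)^+\le\sum_az(a)G(u,a)
\end{equation*}
for all $u$. Minimizing over $z$ by means of \eqref{eq:tau} gives $\Lambda'$.\hfill$\square$

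\subsection{Proof of Theorem~\ref{thm:rate}}\label{app:rate}
Here $G_n^*\equiv1$ and $\log\kappa(|\A|^n)=O(\log n)$. It therefore suffices to find the exponent of the program \eqref{eq:dual}. This program is invariant under permutations of the $n$ coordinates. By averaging, we may take $\mu$ constant on type classes and $r$ constant on joint type classes.

Fix a joint type $Q=P\times\tilde W$ on $\X\times\Y$, and let $\mathcal{T}_P$ be the type class of $P$. Define
\begin{equation*}
b(P)=\max_{a^n}\sum_{x^n\in\mathcal{T}_P}G_n(x^n,a^n).
\end{equation*}
Let $c(Q)$ be the number of $x^n$ that have joint type $Q$ with a given $y^n$ of the appropriate type. By \eqref{eq:dualc}, the value of $r$ on the class of $Q$ is at most $\min\{1/b(P),1/c(Q)\}$. Conversely, this value is feasible if $\mu=1/b(P)$ on $\mathcal{T}_P$ and all other variables are zero.

There are polynomially many joint types. Hence, up to a polynomial factor, $\Lambda(G_n,W^n)$ equals
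\begin{equation*}
\max_Q\ \min\Big\{\frac{|\mathcal{T}_P|}{b(P)},\frac{|\mathcal{T}_P|}{c(Q)}\Big\}\,w(Q),
\end{equation*}
where $w(Q)$ is the probability that an input in $\mathcal{T}_P$ and its output have joint type $Q$. The standard estimates for types~\cite[Chapter~2]{CKbook} give, uniformly in $Q$,
\begin{align*}
\log w(Q)&=-nD(\tilde W\|W|P)+O(\log n),\\
\log(|\mathcal{T}_P|/c(Q))&=nI(P,\tilde W)+O(\log n),\\
\log(|\mathcal{T}_P|/b(P))&=nR_n(P)+O(\log n).
\end{align*}
Here $R_n(P)$ is the least mutual information among the joint types on $\X\times\A$ with marginal $P$ and distortion at most $\Delta$.

Clearly $R_n(P)\ge R(P,\Delta)$. For the other direction, round an optimal joint distribution down to multiples of $1/n$. For each $x$, give the leftover mass to an action of zero distortion. This preserves the marginal $P$ and does not increase the distortion. By the uniform continuity of mutual information, $R_n(P)\le R(P,\Delta)+o(1)$ uniformly in $P$.

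Finally, $R(P,\Delta)$ is continuous in $P$~\cite[Chapter~7]{CKbook}. So the objective in \eqref{eq:rate} is continuous on the compact set of joint distributions supported on $\{(x,y):W(y|x)>0\}$. The joint types become dense in this set, which proves \eqref{eq:rate}.\hfill$\square$

\section{Proofs for Section~\ref{sec:signed}}\label{app:signed}
\subsection{Proof of Theorem~\ref{thm:signed}}
For each pair $(y,a)$, maximize $\sum_x\mu(x)W(y|x)G(x,a)$ subject to $\mu\ge0$ and $V(\mu)\le1$. This is a linear program. Let $B\in(0,\infty]$ be the largest of these values. Each of the $|\Y|$ terms of $V(\mu,W)$ is non-negative, because it is the vulnerability of a non-negative vector. Hence $B\le e^{\ML_G(W)}\le|\Y|B$.

For hardness, take a graph on $[n]$, $n\ge2$, with independence number $\alpha$. The inputs are $o$, $x_1,\dots,x_n$, and $x_1',\dots,x_n'$, and the outputs are $[n]$. The inputs $o$ and $x_i$ produce a uniform output. The input $x_i'$ produces an output uniform on $[n]\setminus\{i\}$. Write $s=\mu(o)$, $p_i=\mu(x_i)$, and $d_i=\mu(x_i')$. We specify each action by its expected gain, which is a linear form in $\mu$:
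\begin{itemize}
\item one action with gain $s$, which ensures $V\ge0$;
\item for each edge $ij$, an action with gain $n(p_i+p_j-s)$;
\item for each $i$, an action with gain $2n(p_i-s)$;
\item for each $i$, an action $a_i$ with gain $n(2p_i-s-d_i)$.
\end{itemize}

For a maximum independent set $S$, put $s=1$ and $p_i=d_i=\one\{i\in S\}$. Then $V(\mu)=1$, and $a_i$ earns $1$ at each output $i\in S$. So $e^{\ML_G(W)}\ge\alpha$.

Conversely, let $V(\mu)\le1$. At output $i$, every action other than $a_i$ earns at most $1/n$. The action $a_i$ earns $2p_i-s\le s+1/n\le1+1/n$. The vertices with $2p_i-s>1/n$ form an independent set, since two adjacent ones would give $n(p_i+p_j-s)>1$. Hence $V(\mu,W)\le1+\alpha$.

Thus $\alpha\le e^{\ML_G(W)}\le2\alpha$, with $|\Y|=n$. For every $\epsilon>0$, it is NP-hard to approximate $\alpha$ within a factor $n^{1-\epsilon}$~\cite{Zuckerman}. The claim follows.\hfill$\square$

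\subsection{Proof of Theorem~\ref{thm:loss}}
Take a 3-CNF formula in $n\ge2$ variables. The inputs are the $2n$ literals and symbols $x_1',\dots,x_n'$, and the outputs are $[n]$. A literal produces a uniform output, and $x_i'$ produces an output uniform on $[n]\setminus\{i\}$. The actions are subsets of $\X$: the clauses, and the pairs $\{l,x_i'\}$ where $l$ is a literal of variable $i$. Let $L(x,a)=\one\{x\in a\}$.

Suppose that the formula is satisfiable. Let $\mu$ be the indicator of the true literals and all the $x_i'$. Then $J(\mu)\ge1$. At output $i$, the pair containing the false literal of variable $i$ has zero loss. So $J(\mu,W)=0$.

Suppose that it is unsatisfiable, and let $J(\mu)\ge1$. Each clause contains a literal of mass at least $1/3$. These literals cannot be consistent, so both literals of some variable $i$ have mass at least $1/3$. At output $i$, the two actions containing $x_i'$ lose at least $1/(3n)$. All other actions lose at least $1/n$. Hence $J(\mu,W)\ge1/(3n)$.

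Adding $2^{-b}$ to all losses adds $2^{-b}\sum_x\mu(x)$ to both $J(\mu)$ and $J(\mu,W)$. The ratio is then still at most $3n$ in the unsatisfiable case, and it reaches $2^b/(2n)$ in the satisfiable case.\hfill$\square$

\section{Proofs for Section~\ref{sec:random}}\label{app:random}
\subsection{Proof of Theorem~\ref{thm:shift}}
It is NP-complete to decide whether the vertices of a graph can be partitioned into triangles, and the graphs constructed in \cite[Theorem~3.7]{GJ} contain no $K_4$. Take $20$ disjoint copies of such a graph. The result has $n\ge60$ vertices, edge set $E$, and components of size at most $n/20$.

Let $\eta=5/n$, so that $\eta\deg(x)\le1/4$ for each vertex $x$. Let $X$ be a uniform vertex. Given $X=x$, let $Y$ equal each edge at $x$ with probability $\eta$, and let $Y=x$ otherwise. Put
\begin{equation*}
T=\frac{2n+\eta n-\eta|E|}{n+3},\qquad\beta=\frac T5.
\end{equation*}
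Since $\eta|E|\le n/8$, we have $0.37\le\beta\le0.4$.

For a given $U$, let $s=n\max_uP_U(u)$, and let $\xi$ be $n$ times the error probability of an optimal guess of $U$ from $Y$. The ratio in \eqref{eq:shift} is $(2n-\xi)/(n+s)$. If a partition into triangles exists, let $U$ be the triangle containing $X$. Then $s=3$ and $\xi=\eta(|E|-n)$, so the ratio equals $T$.

Now let $U$ be arbitrary. Let $u_x$ be the guess made at the output $x$, and put $p_x=P_{U|X}(u_x|x)$. Partition the vertices into parts $C$ according to their component and the value of $u_x$. Then $\sum_{x\in C}p_x\le s$ for each part.

If an edge $xx'$ joins two parts, the guess made at that edge differs from $u_x$ or from $u_{x'}$. This edge therefore contributes at least $\eta\min\{p_x,p_{x'}\}\ge\eta[1-(1-p_x)-(1-p_{x'})]$ to $\xi$. The output $x$ contributes $(1-\eta\deg(x))(1-p_x)$. Since $1-2\eta\deg(x)\ge1/2$, we obtain
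\begin{equation*}
\xi\ge\frac12\sum_C(|C|-s)^++\eta\Big(|E|-\sum_C|E(C)|\Big),
\end{equation*}
where $E(C)$ is the set of edges inside $C$. Using $T=\beta\eta n$ and the definition of $T$,
\begin{multline*}
2n-\xi-T(n+s)\le\sum_C\Big[\eta|E(C)|-\tfrac12(|C|-s)^+\\
-\eta|C|\big(1+\beta(s-3)\big)\Big].
\end{multline*}
Because $\eta\beta|C|<1/2$, each bracket is largest at $s=|C|$. With $j=|C|$, it is thus at most
\begin{equation}\label{eq:bracket}
\eta\big[|E(C)|-j-\beta j(j-3)\big].
\end{equation}
For $j\le2$, this is at most $\eta(2\beta-1)$. For $j=3$, it is $0$ if $C$ is a triangle and at most $-\eta$ otherwise. For $j\ge4$, Tur\'an's theorem gives $|E(C)|\le j^2/3$, so it is at most $\eta j(j-3)(1/3-\beta)$.

Hence \eqref{eq:bracket} is at most $-\eta/10$ unless $C$ is a triangle, in which case it is $0$. If there is no partition into triangles, then every $U$ has ratio at most $T-\eta/(20n)$, because $s\le n$.\hfill$\square$

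\subsection{Proof of Theorem~\ref{thm:guess}}
For a vector $w\ge0$ on $\mathcal{U}$, let $C(w)=\min_\sigma\sum_uw(u)\sigma(u)^\rho$. This function is concave and homogeneous, hence superadditive. Put $H(j)=\sum_{i=1}^ji^\rho$. It is optimal to guess in decreasing order of $w$, so
\begin{equation}\label{eq:layer}
C(w)=\int_0^\infty H\big(|\{u:w(u)>t\}|\big)\,dt.
\end{equation}
We also need the inequality
\begin{equation}\label{eq:H}
H(j)\ge(j/M)^{1+\rho}H(M),\qquad0\le j\le M.
\end{equation}
To see it, let $b_i=i^{1+\rho}-(i-1)^{1+\rho}$. The ratio $b_i/i^\rho=i\big(1-(1-1/i)^{1+\rho}\big)$ is non-decreasing in $i$, by the concavity of $v\mapsto1-(1-v)^{1+\rho}$. Hence the ratio of partial sums, $j^{1+\rho}/H(j)$, is non-decreasing in $j$.

\emph{Upper bound.} Fix $P_U$. The posterior cost $\sum_yC(P_{UY}(\cdot,y))$ is concave in $P_{X|U}$. Its minimum over all channels $P_{X|U}$, consistent with $P_X$ or not, is therefore attained by a deterministic map $u\mapsto x_u$.

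For a non-empty $S\subseteq\mathcal{U}$, let $P_S$ be the empirical distribution of $(x_u)_{u\in S}$. Let $w_{S,y}(u)=\one\{u\in S\}W(y|x_u)$. By \eqref{eq:layer} and \eqref{eq:H},
\begin{equation*}
\sum_yC(w_{S,y})\ge H(|S|)F_\rho(P_S)\ge H(|S|)\min_PF_\rho(P).
\end{equation*}
Let $S_t=\{u:P_U(u)>t\}$. Then $P_U(u)W(y|x_u)=\int_0^\infty w_{S_t,y}(u)\,dt$. By superadditivity and \eqref{eq:layer}, the posterior cost is at least
\begin{equation*}
\min_PF_\rho(P)\int_0^\infty H(|S_t|)\,dt=C(P_U)\min_PF_\rho(P).
\end{equation*}

\emph{Lower bound.} We use a variant of the shattering construction of \cite{Issa20}. Let $P$ have rational entries, let $M$ be a multiple of their denominators, and put $p^*=\min_xP_X(x)$. For each $x$, create $MP(x)$ values of $U$, each occurring together with $x$ with probability $p^*/M$. Give the remaining probability $P_X(x)-p^*P(x)\ge0$ to one extra value of $U$.

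The prior cost is at least $p^*H(M)/M$. After observing $y$, guess the $|\X|$ extra values first, and then the others in decreasing order of $W(y|x)$. The posterior cost is at most
\begin{equation*}
|\X|^\rho+\frac{p^*}M\sum_y\int_0^1H\big(|\X|+MP(\{x:W(y|x)>t\})\big)\,dt.
\end{equation*}
Since $H(j)\sim j^{1+\rho}/(1+\rho)$, the ratio of these two bounds tends to $1/F_\rho(P)$ as $M\to\infty$. The continuity of $F_\rho$ extends the conclusion to all $P$.

Finally,
\begin{equation*}
F_1(P)=\sum_{x,x'}P(x)P(x')\sum_y\min\{W(y|x),W(y|x')\},
\end{equation*}
and the inner sum equals $1-\mathrm{TV}(x,x')$. This gives \eqref{eq:tv}.\hfill$\square$

\end{document}
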